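\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Cap}{\operatorname{cap}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Critical curve and correlation length for metric graph loop soup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The metric graph loop soup on $\Z^d$, $d\ge3$, percolates exactly when its intensity $\alpha$ exceeds $1/2$. For $d=3,4,5$ we show that a killing rate $\kappa$ raises this threshold by order $\kappa^{(d-2)/4}$, and that confinement to an absorbing slab of thickness $R$ raises it by order $R^{-(d-2)/2}$. For $\alpha<1/2$, the one-arm probability keeps its critical order up to distances of order $(1/2-\alpha)^{-2/(d-2)}$ and no further. The correlation length exponent in the intensity is therefore $2/(d-2)$ on both sides of the transition.
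\end{abstract}

\noindent{\small\emph{MSC2020:} 60K35, 82B43. \emph{Keywords:} critical curve, correlation length, loop soup, metric graph.}

\section{Introduction and the main results}

A loop soup is a Poisson ensemble of Brownian or random walk loops \cite{LW04,LeJ11}. At intensity $1/2$ its occupation field is half the square of a Gaussian free field. The clusters of intersecting loops were studied in the plane in \cite{SW12}, and on $\Z^d$ in \cite{LJL13,ChS16,Chang17}. Besides the intensity $\alpha$, the model has a second natural parameter, a killing rate $\kappa$, and the two phases are separated by a curve in the $(\alpha,\kappa)$-plane. For the discrete model this curve is considered in \cite{LJL13}, and on regular trees in \cite{MS26}.

On metric graphs, Lupu \cite{Lupu16} identified the clusters at intensity $1/2$ with the sign clusters of the free field. Chang, Du and Li \cite{CDL} then proved that, without killing, $1/2$ is the percolation threshold on every transient quasi-transitive graph. The model \emph{at} $\alpha=1/2$ is now well understood on $\Z^d$ for $d=3,4,5$:
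\begin{itemize}
\item the one-arm probability is of order $N^{-(d-2)/2}$ \cite{DW20,DPR24,CD24};
\item an arm of length $N$ typically has order $N^{(d-2)/2}$ pivotal edges \cite{CD25};
\item the clusters have a conformally invariant scaling limit \cite{CD26}.
\end{itemize}
If one leaves the critical point by moving the \emph{level} of the free field, the model stays Gaussian. In that direction the correlation length exponent $2/(d-2)$ predicted in \cite{Wei84} was obtained in \cite{DPR23}, for $\Z^3$ and related graphs.

Moving the \emph{intensity} destroys the Gaussian structure, and much less is known. Gao \cite{Gao26} showed for $d\le5$ and $\alpha<1/2$ that an annulus is unlikely to be crossed by a chain of much smaller loops. M\"onch \cite{Mon26} computed the threshold on metric trees. The final remark of \cite{CDL} asks whether the threshold is still $1/2$ under constant killing, and predicts that it is $1/2$ on a half-space with absorbing boundary.

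In this paper we settle these two points and find the order of the critical curve below dimension six. For $V\subset\Z^d$ and $\kappa\ge0$, let $\alpha_c(V,\kappa)$ be the threshold for the existence of an unbounded cluster in the metric graph loop soup with killing rate $\kappa$ and absorption outside $V$ (see Definition~\ref{def:soup}). Constants $c,C\in(0,\infty)$, and those implicit in $\lesssim$ and $\asymp$, depend only on $d$ unless stated otherwise. We put
\[
\beta=\frac{d-2}{2}.
\]

\begin{thm}\label{thm:main}
Let $d\ge3$ and $\kappa\in[0,1]$. Suppose that either $V=\Z^d$, $R=\infty$ and $\kappa>0$, or $R\in\mathbb N$ and
$\Z^2\times\{1,\dots,R\}^{d-2}\subset V\subset\Z^{d-1}\times\{1,\dots,R\}$. Let $N=\min(R,\kappa^{-1/2})$. If $d\in\{3,4,5\}$, then
\begin{equation}\label{eq:main}
cN^{-\beta}\le\alpha_c(V,\kappa)-\tfrac12\le CN^{-\beta}.
\end{equation}
In particular $\alpha_c(\Z^d,\kappa)-1/2\asymp\kappa^{(d-2)/4}$. If $d\ge6$, then $\alpha_c(V,\kappa)-1/2$ is at least $cN^{-2}$ and tends to $0$ as $N\to\infty$.
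\end{thm}

A classical definition of the supercritical correlation length is the least thickness of a percolating slab. By \eqref{eq:main}, it is of order $(\alpha-1/2)^{-2/(d-2)}$. The same length governs the subcritical side. Let $B_N=[-N,N]^d\cap\Z^d$, and let $\pi_\alpha(N)$ be the probability that $0$ is connected to the boundary of $B_N$ by the soup on $\Z^d$ without killing.

\begin{thm}\label{thm:sub}
Let $d\in\{3,4,5\}$, $N\ge1$ and $0<\alpha\le1/2$.
\begin{enumerate}
\item[(a)] If $1/2-\alpha\le cN^{-\beta}$, then $\pi_\alpha(N)\asymp N^{-\beta}$.
\item[(b)] For every $\delta>0$ there is $L<\infty$ such that $\pi_\alpha(N)\le\delta N^{-\beta}$ whenever $1/2-\alpha\ge LN^{-\beta}$.
\end{enumerate}
\end{thm}

Part (b) is a quick consequence of \cite{CD25}; the new statement is (a).

\begin{rem}
By Theorem~\ref{thm:main}, any constant killing pushes the threshold strictly above $1/2$. This also holds on $\Z^2$, the example singled out in \cite{CDL}; see Remark~\ref{rem:end}. On the other hand $\alpha_c(\Z^{d-1}\times\mathbb N,0)=1/2$ for all $d\ge3$, since the half-space lies in $\Z^d$ and contains slabs of every thickness. For the discrete soup, convergence of slab thresholds (without a rate) is due to Chang \cite{Chang17}, following \cite{GM90}.
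\end{rem}

The pivotal count of \cite{CD25} suggests the exponent in \eqref{eq:main}. However, it describes only the derivative at $\alpha=1/2$, and the difficulty is to control a whole window of intensities. We explore a critical cluster and compare the extra loops that touch it, of all sizes, with Poisson clouds of paths issued from its boundary (Proposition~\ref{prop:infl}). This reproduces the original problem in a smaller, random domain. The recursion closes because of an estimate at $\alpha=1/2$ that is uniform over \emph{all} domains (Proposition~\ref{prop:flux}). The upper bound in \eqref{eq:main} comes from a supermartingale that glues clusters of large capacity (Proposition~\ref{prop:growth}).

\section{Preliminaries}\label{sec:prelim}

In this section we fix notation, recall the known results that we use, and derive two Gaussian identities. Background can be found in \cite{LeJ11,Lupu16}. Throughout, $d\ge3$ and $\kappa\in[0,1]$.

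\begin{defn}[The killed loop soup]\label{def:soup}
Regard each edge of $\Z^d$ as an interval of length $1/2$. For $U\subset\Z^d$, let $\cG_U$ be the union of $U$ and the open edges with an endpoint in $U$. Kill Brownian motion when it leaves $\cG_U$, and also at rate $\kappa$ per unit of local time at the vertices. Let $\mu$ be its loop measure. The \emph{$\alpha$-soup in $U$} is the Poisson process of intensity $\alpha\mu$, and its law is $\Pb^U_\alpha$. For a closed set $K$, the soup in $\cG_U\setminus K$ consists of the loops that avoid $K$.
\end{defn}

A cluster is a maximal family of loops joined by finite chains of intersecting loops. We identify it with the closure of its trace, and write $\cC(x)$ for the cluster of $x$. For $D\subset\cG_U$, we write $D^\circ=D\cap\Z^d$, and $\partial D^\circ$ for the set of vertices of $U\setminus D$ adjacent to $D^\circ$.

Watched on the vertices with local time as the clock, the motion is the walk $X$ that crosses each edge at rate $1$. We denote the law of both by $P_x$, the lifetime of $X$ by $\zeta$, and its semigroup by $(S_t)$. The Green's function is $G=G_U$, and $G^D$ is the Green's function with additional absorption on $D$. On the vertices, $G(x,x)\ge1/(2d+1)$ and $G(x,y)\lesssim(1+|x-y|)^{2-d}$. We put $\la f,g\ra=\sum_{x\in U}f(x)g(x)$.

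We use the FKG inequality and the Mecke formula for Poisson processes, and the following standard facts. The first three hold in any domain $\cG_U\setminus K$.
\begin{enumerate}
\item[(F1)] Let $D$ be the closure of the union of a given set and the clusters that meet it. Given $D$ and the loops in it, the remaining loops form a soup in the complement of $D$.
\item[(F2)] \cite{Lupu16} Let $\alpha=1/2$ and let $\ell_x$ be the total local time at $x$. Giving independent fair signs to the clusters turns $\sqrt{2\ell}$ into a free field $\varphi$ with covariance $G$. For $x,y\in U$ one has $\Pb^U_{1/2}[x\leftrightarrow y]\asymp G_U(x,y)$.
\item[(F3)] \cite{LeJ11} For any point $x$, the variable $\ell_x/G(x,x)$ has law $\mathrm{Gamma}(\alpha)$. Given $\ell_x$, the excursions of the loops away from $x$ form a Poisson process of intensity $\ell_xn_x$, where $n_x$ is the measure on excursions from $x$ to $x$. For a closed set $D\not\ni x$,
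\[
\mu[\text{visit $x$ and $D$}]=\log\frac{G(x,x)}{G^D(x,x)}\le G(x,x)\,n_x[\text{hit }D].
\]
\item[(F4)] \cite{Lupu18} On $(0,\infty)$ with absorption at $0$, the field $\ell$ is a squared Bessel process of dimension $2\alpha$. On a bounded interval it is the corresponding bridge. Hence for $\alpha\le3/4$ a segment $[s_1,s_2]$ is covered with probability $\lesssim(s_1/s_2)^{1/4}$. For $\alpha\ge1$ every edge is covered, so $\alpha_c(V,\kappa)\le1$ in Theorem~\ref{thm:main}.
\end{enumerate}

The following results of Cai and Ding are used only for the upper bounds in \eqref{eq:main} and in Theorem~\ref{thm:sub}.

\begin{prop}[Critical estimates]\label{prop:CD}
Let $d\in\{3,4,5\}$ and consider the $1/2$-soup on $\Z^d$ with $\kappa=0$.
\begin{enumerate}
\item[(i)] \cite[Theorems 1.1 and 1.2]{CD24} We have $\pi_{1/2}(N)\asymp N^{-\beta}$. For $1\le n<N$, the box $B_n$ is connected to the boundary of $B_N$ with probability $\lesssim(n/N)^\beta$.
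\item[(ii)] \cite[Section 1.2]{CD25} For $\delta>0$ there is $c(\delta)>0$ such that the following holds for large $N$. Given that $0$ is connected to the boundary of $B_N$, with probability at least $1-\delta$ there are at least $c(\delta)N^\beta$ loops, the removal of any one of which destroys this connection.
\end{enumerate}
\end{prop}

From now on $U$ is finite. A \emph{charge} is a function $f:U\to[0,\infty)$. For a closed set $D$, put
\[
H_D(f,g)=\la f,(G-G^D)g\ra,\qquad H_D(f)=H_D(f,f).
\]
Let $\Cap$ be the usual capacity on $\Z^d$, and recall that $\Cap(A)\gtrsim|A|^{1-2/d}$. For $A\subset D^\circ$,
\begin{equation}\label{eq:cap}
\big(\min_AGf\big)^2\Cap(A)\le H_D(f)\le\|Gf\|_\infty\sum_xf(x)P_x[\text{hit }D].
\end{equation}
Indeed, $(G-G^D)f(x)$ is the $P_x$-expectation of $Gf$ at the point where $D$ is first hit. Moreover $H_D\ge H_A$, and $\sum_xf(x)P_x[\text{hit }A]=\la e_A,Gf\ra$, where the equilibrium measure $e_A$ of the killed motion has mass at least $\Cap(A)$. The same argument gives \eqref{eq:cap} in $\cG_U\setminus K$.

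\begin{defn}[Clouds]
Let $\nu_{x,y}$ be the measure, of mass $G(x,y)$, obtained by running the motion from $x$ and stopping it at a time chosen according to its local time at $y$. The \emph{cloud} of a charge $\eta$ is a Poisson process of paths with intensity $\frac12\sum_{x,y}\eta(x)\eta(y)\nu_{x,y}$, independent of the soup. We write $\cC(\eta)$ for the closure of the union of these paths and the clusters that meet them.
\end{defn}

The cloud of $\eta$ avoids a set $D$ with probability $\exp(-H_D(\eta)/2)$. The cloud of the unit charge $\delta_x$ is nonempty with probability at least $c$, and in that case $\cC(x)\subset\cC(\delta_x)$.

The next proposition is a variant of identities in \cite{LuW18,ALS20,DPR22}. We include the short proof.

\begin{prop}[Tilting]\label{prop:tilt}
Let $\alpha=1/2$ and let $f,\eta$ be charges.
\begin{enumerate}
\item[(i)] Let $x$ be a vertex of $\cG_U\setminus K$, and let $G$, $H$, $\varphi$ refer to this domain. With $D=\cC(x)$ and $Y=\sum_{z\in D^\circ}f(z)|\varphi_z|$,
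\[
\Eb\big[e^{-Y-H_D(f)/2}\big]=\Pb\big[|\varphi_x|>Gf(x)\big].
\]
\item[(ii)] In $\cG_U$, we have $\Eb\big[e^{-H_{\cC(\eta)}(f)/2}\big]\ge e^{-\la f,G\eta\ra}$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By the Cameron--Martin formula,
\[
\Pb[\varphi_x>Gf(x)]=\Eb\big[1_{\varphi_x>0}\,e^{-\la f,\varphi\ra-\la f,Gf\ra/2}\big].
\]
Condition on $D$ and on the field in it. On $\{\varphi_x>0\}$, the variable $\la f,\varphi\ra-Y$ is then a centered Gaussian of variance $\la f,G^Df\ra$. Since the sign of $D$ is fair, the claim follows.

(ii) Add a vertex $*$, joined to each $x\in U$ by an edge of conductance $t\eta(x)$. Condition on $\varphi_*=1/t$, so that $\ell_*=1/(2t^2)$. By (F3), the excursions from $*$, taken between their first and last visits to $U$, form a cloud of charge $\eta$, and the loops avoiding $*$ form a $1/2$-soup. Both are subject to the additional killing rate $t\eta$. Let $G_t$ and $\cC_t$ be the corresponding versions of $G$ and $\cC(\eta)$.

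On $U$, the conditioned field has mean $G_t\eta$ and covariance $G_t$. It is nonnegative on the cluster of $*$, which contains $\cC_t$, and it is a centered free field off this cluster. Therefore
\[
e^{-\la f,G_t\eta\ra+\la f,G_tf\ra/2}=\Eb\big[e^{-\la f,\varphi\ra}\big]\le\Eb\big[e^{\la f,G^{\cC_t}f\ra/2}\big].
\]
The total local time on $U$ is finite, so as $t\downarrow0$ the additional killing removes nothing with probability tending to one. This gives (ii).
\end{proof}

\begin{prop}\label{prop:bil}
Let $\alpha=1/2$. For charges $f,g,\eta$, for $T\ge0$ and for $v\in U$,
\begin{align}
\Eb\big[H_{\cC(\eta)}(f,g)\wedge T\big]&\lesssim\sqrt{T\,\la f,G\eta\ra\,\la g,G\eta\ra},\label{eq:bil}\\
\Pb[v\in\cC(\eta)]&\lesssim G\eta(v).\label{eq:pt}
\end{align}
\end{prop}

\begin{proof}
Proposition~\ref{prop:tilt}(ii) applied to $h/\sqrt T$ gives $\Eb[H_{\cC(\eta)}(h)\wedge T]\lesssim\sqrt T\la h,G\eta\ra$ for every charge $h$. Since $G-G^D$ has nonnegative entries, $H_D(f,g)\le H_D(sf+g/s)$ for all $s>0$. Optimizing over $s$ gives \eqref{eq:bil}. For \eqref{eq:pt}, take $h=\delta_v$ and $T=1$, and note that $H_D(\delta_v)=G(v,v)\ge c$ when $v\in D$.
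\end{proof}

\section{Proof of the main results}

\subsection{How many walks hit a critical cluster}

For $D\subset\cG_U$, let
\[
F(D)=\sum_{x\in U}P_x[X\text{ hits }D^\circ].
\]
The following estimate is the heart of the lower bounds. Nothing is assumed about the shape of $U$, which will later be the complement of the clusters explored so far.

\begin{prop}\label{prop:flux}
Suppose that $G_U1\le N^2$ for some $N\ge1$. Then for every charge $\eta$,
\[
\Eb^U_{1/2}\big[F(\cC(\eta))\big]\lesssim N^{\beta\wedge2}\,\la1,G\eta\ra .
\]
\end{prop}

\begin{proof}
Write $D=\cC(\eta)$, $u=G1$ and $m=\la1,G\eta\ra=\la u,\eta\ra$. For each vertex $w$ we have $\sum_xP_x[\text{hit }w]=u(w)/G(w,w)\lesssim N^2$. A union bound and \eqref{eq:pt} therefore give $\Eb F(D)\lesssim N^2m$. It remains to prove $\Eb F(D)\lesssim N^\beta m$.

\smallskip
\emph{Step 1: decomposition according to the remaining lifetime.} Let $r$ range over the numbers $N,N/2,N/4,\dots$ that are at least $1$, and set
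\[
a_r=1+r^{-2}u,\qquad g_r(x)=r^{-2}P_x[\zeta\le4r^2],\qquad I_r=\int_0^{r^2}S_tg_r\,dt .
\]
By the Markov property, $I_r(w)\ge P_w[r^2<\zeta\le4r^2]$. For the smallest $r$ we also have $I_r(w)\gtrsim P_w[\zeta\le r^2]$, because the walk may stay at $w$ for a unit of time. For $r=N$, Markov's inequality gives $g_N\ge\frac34N^{-2}$, so $I_N(w)\ge\frac34P_w[\zeta>N^2]$. Hence
\begin{equation}\label{eq:unity}
\sum_rI_r\gtrsim1\quad\text{on }U.
\end{equation}

Let $\sigma$ be the hitting time of $D^\circ$. For each $r$ and each $w\in D^\circ$,
\begin{equation}\label{eq:back}
\sum_xP_x[\sigma<\zeta,\,X_\sigma=w]\le\sum_xa_r(x)P_x[\sigma\le r^2,\,X_\sigma=w].
\end{equation}
Indeed, the term $1$ in $a_r$ accounts for $\sigma\le r^2$. When $\sigma>r^2$, apply the Markov property at a time $s$ and integrate over $s\in[\sigma-r^2,\sigma)$. This yields the term $r^{-2}u$, since $\int_0^\infty S_s1\,ds=u$. Combining \eqref{eq:unity} and \eqref{eq:back},
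\[
F(D)\lesssim\sum_rJ_r(a_r,g_r),\qquad J_r(a,g):=\sum_{x,x'}a(x)g(x')\int_0^{2r^2}P_x[\sigma\le t,\,X_t=x']\,dt.
\]
Fix $r$ and drop it from the notation. With $\Gamma=\int_0^{2r^2}S_t\,dt$, we have $J(a',g')\le H_D(a',g')\wedge\la a',\Gamma g'\ra$ for all charges $a',g'$. So \eqref{eq:bil} gives
\begin{equation}\label{eq:J}
\Eb J(a',g')\lesssim\sqrt{\la a',\Gamma g'\ra\,\la a',G\eta\ra\,\la g',G\eta\ra}.
\end{equation}
Tile $\Z^d$ by boxes $Q$ of side $\lceil r\rceil$. Let $L=C_1\log(2N/r)\ge1$, with $C_1$ large, and let $\widehat Q$ be the union of the tiles within distance $Lr$ of $Q$.

\smallskip
\emph{Step 2: distant tiles.} If $Q,Q'$ are at distance $lr$ with $l>L$, then $\la1_{Q'},\Gamma1_Q\ra\lesssim r^{d+2}e^{-cl}$. Also $a\le2(N/r)^2$ and $g\le r^{-2}$. By \eqref{eq:J},
\[
\Eb J(a1_{Q'},g1_Q)\lesssim r^\beta(N/r)^2e^{-cl/2}\big(\la1_Q,G\eta\ra+\la1_{Q'},G\eta\ra\big).
\]
For large $C_1$, the sum over all such pairs is $\lesssim r^\beta m$.

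\smallskip
\emph{Step 3: nearby tiles.} The function $u$ may vary wildly inside a tile, so we also split according to its size. For $i\in\Z$, let $g_{Q,i}=g1_Q1_{\{2^i\le u<2^{i+1}\}}$. Since $\Gamma1\le u$ and $S_tu\le u$, we have $\Gamma a\le3u$. Thus $\la a,\Gamma g_{Q,i}\ra\le6\cdot2^i\la1,g_{Q,i}\ra$, and \eqref{eq:J} gives
\[
\Eb J(a1_{\widehat Q},g_{Q,i})\lesssim\sqrt{\la1,g_{Q,i}\ra\,\la a1_{\widehat Q},G\eta\ra}\;\sqrt{\la ug_{Q,i},G\eta\ra}.
\]
Let $\bar g(x)=r^{-2}P_x[\zeta\le5L^2r^2]$, so that $g\le\bar g\le r^{-2}$. The unkilled walk started at $x\in\widehat Q$ is at any given point of $Q$ at time $L^2r^2$ with probability $\gtrsim(Lr)^{-d}$. Hence $\la1,g1_Q\ra\lesssim(Lr)^d\bar g(x)$ for $x\in\widehat Q\cap U$. Each $x$ lies in $\lesssim L^d$ of the sets $\widehat Q$, and $a\bar g\le r^{-2}(1+u\bar g)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:near}
\sum_{Q,i}\Eb J(a1_{\widehat Q},g_{Q,i})\lesssim L^dr^\beta\big(m+\la u\bar g,G\eta\ra\big).
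\end{equation}

\smallskip
\emph{Step 4: a supersolution.} We claim that
\begin{equation}\label{eq:super}
G(u\bar g)\lesssim L^3u.
\end{equation}
Note that $G\bar g(x)=r^{-2}E_x[\zeta\wedge5L^2r^2]\le\min(5L^2,u(x)/r^2)$. Put $\bar u=u/N^2\le1$ and $b=G\bar g+e\bar u$. Then
\[
b\le8L^2,\qquad e\le b/\bar u\le e+(N/r)^2 .
\]
Let $A=G^{-1}$, that is, $Ah(x)=(2d+\kappa)h(x)-\sum_{y\in U,\,y\sim x}h(y)$. The function $(s,t)\mapsto s\log(t/s)$ is concave and homogeneous of degree one, so it lies below each of its tangent planes, and these pass through the origin. Using the tangent plane at $(\bar u(x),b(x))$ for each $x$, we get
\[
A\Big(\bar u\log\frac b{\bar u}\Big)\ge\Big(\log\frac b{\bar u}-1\Big)A\bar u+\frac{\bar u}b\,Ab\ge\frac{\bar u\,\bar g}{8L^2},
\]
because $A\bar u\ge0$ and $Ab\ge\bar g$. Applying $G$ and using $\log(b/\bar u)\lesssim L$ proves \eqref{eq:super}.

By \eqref{eq:super}, the right side of \eqref{eq:near} is $\lesssim L^{d+3}r^\beta m$. Since $\beta>0$,
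\[
\Eb F(D)\lesssim m\sum_rr^\beta\log^{d+3}(2N/r)\lesssim N^\beta m.\qedhere
\]
\end{proof}

\subsection{Replacing the extra loops by clouds}

The next estimate does not use the free field, and it holds on both sides of $1/2$.

\begin{prop}\label{prop:infl}
Let $K\subset\cG_U$ be a compact set, each component of which contains a vertex. Put $U'=U\setminus K^\circ$ and $Z=\partial K^\circ$. There is a family $\cF$ of charges on $U'$ with $\sum_{\eta\in\cF}\eta\lesssim1_Z$ such that the following holds. If $\alpha\le3/4$, $v\in U'\setminus Z$, and $D$ is the cluster of $v$ in the $\alpha$-soup in $\cG_U\setminus K$, then
\[
\Eb\,\mu\big[\text{loops in $\cG_U$ that meet $K$ and $D$}\big]\lesssim\sum_{\eta\in\cF}\Pb^{U'}_\alpha[v\in\cC(\eta)].
\]
\end{prop}

\begin{proof}
In this proof, $H$ refers to the domain $U'$. For $r=1,2,4,\dots$, tile $\Z^d$ by boxes $Q$ of side $r$, and let $Q^+$ be the $2r$-neighborhood of $Q$. The family $\cF$ consists of the charges $\eta_{r,Q}=r^{-\beta}1_{Z\cap Q^+}$ and the charges $\delta_y$, $y\in Z$. Their sum is $\lesssim1_Z$. The set $D$ is contained in the cluster of $v$ in the $\alpha$-soup in $U'$, so every charge $\eta$ satisfies
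\begin{equation}\label{eq:hit}
\Eb[H_D(\eta)\wedge1]\lesssim\Pb^{U'}_\alpha[v\in\cC(\eta)].
\end{equation}

\smallskip
\emph{Step 1: loops with an excursion away from $K^\circ$ that meets $D$ and visits $U'$.} Let $a,b\in Z$ be the first and last vertices of $U'$ visited by such an excursion. The part of the excursion between these two visits meets $D$. Indeed, if $D$ meets the initial edge then $a\in D$, because $D$ is connected and contains a vertex; the same holds for the final edge and $b$.

Assign the loop to the pair $(r,Q)$ with $a\in Q$ and $r\le|a-b|\vee1<2r$. Root the loop at the start of the excursion. The rest of the loop is then a path between neighbors of $b$ and $a$, and such paths have total mass $\lesssim r^{2-d}$. So the loops assigned to $(r,Q)$ have measure $\lesssim r^{2-d}H_D(1_{Z\cap Q^+})=H_D(\eta_{r,Q})$.

These loops also visit $Q$ and two vertices at distance at least $r$ from each other. The measure of all loops with this property is $\lesssim1$; see \cite[Section 2]{ChS16}. The loops of Step 1 therefore have measure $\lesssim\sum_{r,Q}H_D(\eta_{r,Q})\wedge1$, and \eqref{eq:hit} applies.

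\smallskip
\emph{Step 2: the other loops.} Consider an edge $(x,y)$ with $x\in K^\circ$ and $y\in Z$. Its intersection with $K$ is a segment $[x,z]$. Let $\Sigma$ be the union of the closed edges at $y$. Let $\rho$ be the distance from $z$ to $D\cap\Sigma$, with $\rho=\infty$ if this set is empty.

A loop that meets $K$ and $D$ and was not treated in Step 1 either avoids $K^\circ$, or meets $D$ during an excursion inside a single edge. Follow it from $D$ until it first meets $K$; this happens at one of the points $z$. If $\rho<\infty$, the loop reaches distance $\rho\wedge\frac12$ from $z$. By (F3), such loops have measure $\lesssim1+\log_+(1/\rho)$. If $\rho=\infty$, the loop avoids $K^\circ$ and visits $y$ and $D$. By (F3), such loops have measure $\lesssim H_D(\delta_y)$.

Put $q=\Pb^{U'}_\alpha[v\in\cC(\delta_y)]$. If $\rho<\infty$, then $D$ contains $y$ or a neighbor of $y$, and so $H_D(\delta_y)\ge c$. Since always $H_D(\delta_y)\le C$, \eqref{eq:hit} gives
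\begin{equation}\label{eq:q}
\Pb[\rho<\infty]\lesssim\Eb H_D(\delta_y)\lesssim q.
\end{equation}
It remains to show $\Eb\log_+(1/\rho)\lesssim q$. This follows from
\begin{equation}\label{eq:approach}
\Pb[\rho\le s^2]\lesssim s^{1/8}q\qquad(0<s\le1/8).
\end{equation}

\smallskip
\emph{Step 3: proof of \eqref{eq:approach}.} Let $T_s$ be the set of points of $\Sigma\setminus[x,z]$ within distance $s$ of $z$. The tree $T_{1/4}$ contains no vertex except possibly $y$, so it does not contain $v$. Call a loop in $\cG_U\setminus K$ \emph{inner} if it stays in $T_{1/4}$, and \emph{crossing} if it meets $T_s$ and is not inner.

Suppose that $\rho\le s^2$ and that there is no crossing loop. Then $v$ is connected to $T_{1/4}$ by loops that are not inner, and the inner loops cover a geodesic running from distance $s^2$ to distance $s$ from $z$. These two events are independent. The first has probability $\lesssim q$ by \eqref{eq:q}. For the second, there are at most $2d$ such geodesics. Each contains a segment with no vertex in its interior, running from distance $s_1$ to distance $s_2=s_1s^{-1/2}$. On this segment, the Green's function of the inner loops is that of an interval with absorbing ends, and the end on the side of $z$ is within distance $s_1$ of the segment. By (F4), the segment is covered with probability $\lesssim s^{1/8}$.

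A crossing loop passes through one of the at most $2d$ points $t\in T_s$ at distance $s$ from $z$, and $G^K(t,t)\le2s$. The excursions from $t$ that leave $T_{1/4}$ have mass $\lesssim1$. By (F3), the crossing loops thus have measure $\lesssim s$. If $\rho=\infty$, split an excursion from $t$ that avoids $K$ and hits $D$ at its first and last visits to the neighbors of $y$. This shows
\[
n_t[\text{avoid $K$, hit }D]\lesssim\sum_{y',y''\sim y}H_D(\delta_{y'},\delta_{y''})\lesssim H_D(\delta_y).
\]
Adding a loop can make $\rho$ finite only if the loop hits $D$. By the Mecke formula, (F3) and \eqref{eq:q},
\[
\Pb[\rho<\infty,\text{ there is a crossing loop}]\lesssim s\,\Pb[\rho<\infty]+s\,\Eb H_D(\delta_y)\lesssim sq.
\]
This proves \eqref{eq:approach}.
\end{proof}

We now turn Proposition~\ref{prop:infl} into a recursion. Fix a finite set $\Lambda\subset\Z^d$ and define
\[
\chi_\alpha=\sup_{U\subset\Lambda}\ \sup_{\eta\ne0}\ \frac{\Eb^U_\alpha|\cC(\eta)^\circ|}{\la1,G_U\eta\ra}.
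\]
This is finite: the numerator is at most $|\Lambda|\min(1,C\la1,\eta\ra^2)$, and the denominator is at least $c\la1,\eta\ra$. By \eqref{eq:pt}, $\chi_{1/2}\le C$.

\begin{prop}\label{prop:rec}
Let $U\subset\Lambda$ and $\alpha'\le\alpha\le3/4$. Let $K$ be either $\cC(\eta)$ or $\cC(x)$ for the $\alpha'$-soup in $U$, and let $K_+$ be the corresponding set for the $\alpha$-soup. Then
\[
\Eb|K_+^\circ|\le(2d+1)\,\Eb|K^\circ|+C(\alpha-\alpha')\,\chi_\alpha\,\Eb F(K).
\]
\end{prop}

\begin{proof}
Obtain the $\alpha$-soup by adding independent extra loops of intensity $\alpha-\alpha'$, and condition on $K$. We use the notation of Proposition~\ref{prop:infl}. The set $K^\circ\cup Z$ has at most $(2d+1)|K^\circ|$ vertices. By (F1), the loops of both kinds that avoid $K$ form an $\alpha$-soup in $\cG_U\setminus K$. A vertex $v\in U'\setminus Z$ belongs to $K_+$ only if its cluster in this soup is met by an extra loop that also meets $K$. By Proposition~\ref{prop:infl}, the conditional expected number of such $v$ is at most
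\[
C(\alpha-\alpha')\sum_{\eta\in\cF}\Eb^{U'}_\alpha|\cC(\eta)^\circ|\lesssim(\alpha-\alpha')\,\chi_\alpha\,\la1,G_{U'}1_Z\ra.
\]
The walk jumps from $Z$ to $K^\circ$ at rate at least $1$. Hence $G_{U'}1_Z(x)\le P_x[X\text{ hits }K^\circ]$, and $\la1,G_{U'}1_Z\ra\le F(K)$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
Let $\Lambda\subset V$ be finite. The mean lifetime of the walk in $V$ is at most $\min(R^2,1/\kappa)=N^2$, so Proposition~\ref{prop:flux} applies to every $U\subset\Lambda$. Let $\alpha=1/2+\varepsilon\le3/4$. Apply Proposition~\ref{prop:rec} with $\alpha'=1/2$ and $K=\cC(\eta)$, divide by $\la1,G_U\eta\ra$, and take the supremum over $U$ and $\eta$. This gives
\[
\chi_\alpha\le C+C\varepsilon N^{\beta\wedge2}\chi_\alpha .
\]
Since $\chi_\alpha<\infty$, we get $\chi_\alpha\le2C$ whenever $\varepsilon\le cN^{-(\beta\wedge2)}$. In that case
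\[
\Eb^\Lambda_\alpha|\cC(x)^\circ|\lesssim\Eb^\Lambda_\alpha|\cC(\delta_x)^\circ|\lesssim N^2\qquad(x\in\Lambda).
\]
Letting $\Lambda\uparrow V$ shows that all clusters are bounded almost surely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
(a) The upper bound follows from monotonicity and Proposition~\ref{prop:CD}(i). For the lower bound, let $\alpha=1/2-\varepsilon$, $\kappa=0$ and $U=\Lambda=B_n$, where $n=MN$ and $M$ is a large constant. Apply Proposition~\ref{prop:rec} to $\cC(0)$ with the intensities $\alpha$ and $1/2$. By (F2), the left side is at least $cn^2$. By monotonicity and Proposition~\ref{prop:flux}, $\Eb F(K)\lesssim\Eb^U_{1/2}F(\cC(\delta_0))\lesssim n^{\beta+2}$. Therefore
\begin{equation}\label{eq:chi}
\Eb^{B_n}_\alpha|\cC(0)^\circ|\ge cn^2\qquad\text{if }\varepsilon\le cn^{-\beta}.
\end{equation}
The vertices of $B_N$ contribute at most $CN^2$ to this mean. So for large $M$, the variable $\xi=|\cC(0)^\circ\setminus B_N|$ has mean at least $N^2$.

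At intensity $1/2$, (F2) and the FKG inequality give
\[
\Pb[x_1,x_2,x_3\in\cC(0)]\lesssim\Eb\big[|\varphi_0\varphi_{x_1}\varphi_{x_2}\varphi_{x_3}|;\,x_1,x_2,x_3\in\cC(0)\big]\le\Eb[\varphi_0\varphi_{x_1}\varphi_{x_2}\varphi_{x_3}].
\]
By Wick's formula and monotonicity, $\Eb_\alpha\xi^3\lesssim N^{d+4}$. H\"older's inequality now yields
\[
\pi_\alpha(N)\ge\Pb_\alpha[\xi>0]\ge(\Eb_\alpha\xi)^{3/2}(\Eb_\alpha\xi^3)^{-1/2}\gtrsim N^{-\beta}.
\]

(b) The $\alpha$-soup is obtained by keeping each loop of the $1/2$-soup with probability $2\alpha$. The hypothesis forces $N$ to be large when $L$ is. Proposition~\ref{prop:CD} then gives
\[
\pi_\alpha(N)\le\big(\delta+(2\alpha)^{c(\delta)N^\beta}\big)\pi_{1/2}(N)\lesssim\big(\delta+e^{-2c(\delta)L}\big)N^{-\beta}.
\]
As $\delta$ is arbitrary, this proves (b).
\end{proof}

\subsection{Gluing large clusters}

As in \cite{CDL}, we now use the extra intensity only through a Bernoulli sprinkling. Take an independent soup of intensity $\varepsilon\le1$. Call a vertex $x$ \emph{sprinkled} if this soup contains a loop whose set of vertices is the graph ball of radius $2$ around $x$. Vertices are sprinkled independently, with probability $p\asymp\varepsilon$.

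Let $D,D'\subset\cG_U$ be disjoint compact connected sets, each containing a vertex; we also allow $D'=\emptyset$. Consider a $1/2$-soup in $\cG_U\setminus(D\cup D')$. Let $K$ be the smallest set that contains $D$ and contains $\cC(x)$ for every sprinkled $x\in U\setminus(D\cup D')$ within graph distance $2$ of $K^\circ$. Once the sprinkled loops are added, all of $K$ is connected to $D$.

Let $f$ be a charge vanishing on $D'$, with $G^{D'}f\le C_0$, and put
\[
W=\sum_{x\in K^\circ\cup\partial K^\circ}f(x),\qquad H_K=\la f,(G^{D'}-G^{D'\cup K})f\ra .
\]
The next proposition says that the growth of $K$ is unlikely to stop while $W\ll pH_K$. Its proof is a sprinkled version of the exploration martingale of \cite{LuW18,DW20}.

\begin{prop}\label{prop:growth}
For all $w,t>0$, with constants depending only on $d$ and $C_0$,
\[
\Pb[W\le w,\ H_K\ge t]\le e^{-cp^2t}+\frac{Cw}{pt}.
\]
\end{prop}

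\begin{proof}
Start from $K_0=D$. At step $j\ge0$, choose a vertex $x_j\in U\setminus(K_j\cup D')$, not chosen before, within distance $2$ of $K_j^\circ$. Set $K_{j+1}=K_j\cup\cC(x_j)$ if $x_j$ is sprinkled, and $K_{j+1}=K_j$ otherwise. The process ends with $K$. Write
\[
h_j=G^{D'\cup K_j}f(x_j)\le C_0,\qquad Y_j=\sum_{x\in K_j^\circ\setminus D}f(x)|\varphi_x|,
\]
and let $Y$ be the final value of $Y_j$. Let $\theta\in(0,1]$. By (F1) and Proposition~\ref{prop:tilt}(i), adding $\cC(x_j)$ multiplies $e^{-\theta Y_j-\theta^2H_{K_j}/2}$ by a factor of conditional mean at most $1-c_1\theta h_j$, where $c_1\in(0,1)$. Hence
\begin{equation}\label{eq:mart}
\exp\Big(-\theta Y_j-\tfrac12\theta^2H_{K_j}+c_1p\theta\sum_{i<j}h_i\Big)
\end{equation}
is a supermartingale, with initial value at most $1$.

We next bound $\sum_ih_i$ from below. Let $h=G^{D'\cup K}f$. For $y\in\partial K^\circ\setminus D'$, let $k(y)$ be the rate at which the motion is absorbed by $K$ from $y$. By \eqref{eq:cap},
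\[
H_K\le C_0\Big(\sum_{x\in K^\circ}f(x)+\sum_yk(y)h(y)\Big).
\]
The equation satisfied by $h$ at $y$ gives $k(y)h(y)\le f(y)+\sum_{x\sim y}h(x)$. Every $x\sim y$ with $h(x)>0$ was chosen at some step $i$, and $h(x)\le h_i$. Thus $H_K\le C_2(W+\sum_ih_i)$ for some $C_2\ge1$.

Take $\theta=c_1p/C_2$. The final value of \eqref{eq:mart} is then at least $\exp(\theta^2H_K/2-\theta Y-C_2\theta^2W)$. We may assume $w\le t/(8C_2)$, since otherwise the claimed bound is trivial. Markov's inequality gives
\[
\Pb[W\le w,\ H_K\ge t,\ Y\le\theta t/8]\le e^{-\theta^2t/4}.
\]
It remains to prove $\Eb[Y;W\le w]\lesssim w$, which bounds $\Pb[W\le w,\,Y>\theta t/8]$ by $Cw/(pt)$.

Fix $x\in U\setminus(D\cup D')$ and let $q(s)=\Pb[x\in K,\,W\le w\mid\ell_x=s]$. By (F3), lowering $\ell_x$ from $s$ to $s'$ amounts to keeping each excursion from $x$ with probability $s'/s$. This preserves $\{W\le w\}$. Also, a connection from $D$ to $x$, stopped when it first reaches $x$, needs at most one of these excursions. Hence $q(s)\le(s/s')q(s')$ for $s'\le s$. Since $\ell_x$ is a bounded multiple of a $\mathrm{Gamma}(1/2)$ variable, it follows that $\Eb[\sqrt{2\ell_x}\,q(\ell_x)]\lesssim\Eb[q(\ell_x)]$. Multiplying by $f(x)$ and summing gives $\Eb[Y;W\le w]\lesssim\Eb[W;W\le w]\le w$.
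\end{proof}

\begin{prop}[Finite-size criterion]\label{prop:crit}
There is $c_0>0$ with the following property. For all $\delta>0$ and $M<\infty$ there is $L=L(d,\delta,M)$ such that the following holds. Let $n\ge3$, $\kappa\le n^{-2}$ and $\alpha_0\in[1/2,3/4]$, and suppose that $V$ contains a translate of $\Z^2\times\{-12n,\dots,12n\}^{d-2}$. Fix a family of subsets of $B_n$, each of capacity at least $\delta n^{d-2}$. Call a cluster of the $\alpha_0$-soup in $B_n$ \emph{large} if its vertex set belongs to this family. If the number of large clusters has mean at most $M$ and is positive with probability at least $1-c_0$, then
\[
\alpha_c(V,\kappa)\le\alpha_0+Ln^{-\beta}.
\]
\end{prop}

\begin{proof}
We may assume $Ln^{-\beta}\le1$, since $\alpha_c\le1$. Use two independent sprinklings, each of intensity $Ln^{-\beta}/2$. For $i\in\Z^2\times\{0\}^{d-2}$, let $b_i=4ni+B_n$, and define the large clusters of the $\alpha_0$-soup in $b_i$ by translation. For neighbors $i,j$, let $U=4ni+B_{10n}$. Call the edge $ij$ \emph{good} if $b_i$ and $b_j$ both contain a large cluster, and every large cluster of $b_i$ is connected to every large cluster of $b_j$ by loops whose vertices are within distance $2$ of $U$. These events have a bounded range of dependence, and an infinite path of good edges produces an unbounded cluster. By \cite{LSS97}, for small $c_0$ it suffices to show that an edge is good with probability at least $1-3c_0$.

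Fix $x\in b_i$ and $x'\in b_j$. Condition on their clusters $D$ and $D'$ in the soups of these two boxes, and suppose that both are large. The loops in $\cG_U$ that avoid $D\cup D'$ still contain a $1/2$-soup. Let $f$ be the indicator of the vertices at graph distance $1$ or $2$ from $D'^\circ$. From each such vertex the motion is soon absorbed with probability at least $c$, so $G^{D'}f\le C$.

Since $G_U\gtrsim n^{2-d}$ on $b_i\times b_j$, the walk started in $D^\circ$ hits $D'^\circ$ with probability $\gtrsim\delta$. Before touching $D'$ it must visit a vertex at distance $2$ from $D'^\circ$. Hence $G^{D'}f\gtrsim\delta$ on $D^\circ$, and \eqref{eq:cap} gives $H_K\ge t:=c\delta^3n^{d-2}$.

Put $\lambda=p^2t\asymp\delta^3L^2$ and $w=\sqrt\lambda/p$. By Proposition~\ref{prop:growth}, applied with the first sprinkling,
\[
\Pb[W\le w]\le e^{-c\lambda}+C\lambda^{-1/2}.
\]
Each vertex counted by $W$ is within distance $2$ of both $K^\circ$ and $D'^\circ$. If one of them is sprinkled in the second round, then $D$ is connected to $D'$. On $\{W>w\}$ this fails with probability at most $(1-p)^w\le e^{-\sqrt\lambda}$. So $D$ and $D'$ remain disconnected with conditional probability $\lesssim\lambda^{-1/2}$.

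Now sum over $x$ and $x'$, restricting to the event that they are the lexicographically first vertices of their clusters. The soups in $b_i$ and $b_j$ are independent, so the expected number of disconnected pairs of large clusters is $\lesssim M^2\lambda^{-1/2}$. This is at most $c_0$ for large $L$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
Since $\alpha_c\le1$, we may assume that $N$ is large. We check the hypotheses of Proposition~\ref{prop:crit} with $n=\lfloor N/30\rfloor$. Let $m=\lfloor n/k\rfloor$ for a large constant $k$. The box $B_n$ contains at least $ck^d$ well separated translates of $B_{m+2}$, and their soups are independent. So a suitable cluster exists in $B_n$ with probability at least $1-c_0$, provided that one exists in $B_{m+2}$ with probability bounded below for large $m$.

\smallskip
\emph{The case $d\le5$.} Take $\alpha_0=1/2$. Work in $U=B_m$, with $f=m^{-2}1_{B_{3m/4}\setminus B_{m/2}}$ and $x\in B_{m/4}$, so that $Gf(x)\asymp1$. Write $H=H_{\cC(x)}(f)$. Proposition~\ref{prop:tilt}(i) gives
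\begin{equation}\label{eq:lap}
\Eb\big[1-e^{-sY-s^2H/2}\big]\asymp s\qquad(0<s\le1).
\end{equation}
In particular $\Eb[H\wedge t]\lesssim\sqrt t$ for $t\ge1$. By Proposition~\ref{prop:CD}(i), $\Pb[Y>0]\lesssim m^{-\beta}$. Taking $s=C_3m^{-\beta}$ in \eqref{eq:lap}, with $C_3$ large, we get
\[
cs\le\Eb\big[1-e^{-s^2H/2}\big]\le Cs^2\sqrt t+\Pb[H>t].
\]
Choose $t$ to be a small multiple of $s^{-2}$. By \eqref{eq:cap}, $H\lesssim\Cap(\cC(x)^\circ\cup\partial\cC(x)^\circ)\lesssim\Cap(\cC(x)^\circ)$. Hence the event $E_x=\{\Cap(\cC(x)^\circ)\ge cm^{d-2}\}$ has probability $\gtrsim m^{-\beta}$.

By (F1) and (F2), $\Pb[E_x\cap E_{x'}]\le\Pb[E_x]\Pb[E_{x'}]+CG(x,x')$. The sum of $G(x,x')$ over $x,x'\in B_{m/4}$ is $\lesssim m^{d+2}=(m^{d-\beta})^2$. By the second moment method, some $E_x$ occurs with probability at least $c$. We therefore call a cluster large if the capacity of its vertex set is at least $\delta n^{d-2}$, where $\delta=ck^{2-d}$.

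A large cluster has diameter at least $c(\delta)n$. By Proposition~\ref{prop:CD}(i), we can cover $B_n$ by $C(\delta)$ boxes, each of which meets a cluster of that diameter with probability at most $1/2$. Explore the clusters of the vertices of one such box one at a time. By (F1), the number of those with diameter at least $c(\delta)n$ is dominated by a geometric variable. So the mean number of large clusters is at most a constant. Proposition~\ref{prop:crit} gives the upper bound in \eqref{eq:main}.

\smallskip
\emph{The case $d\ge6$.} Fix $\varepsilon\in(0,1/4)$ and take $\alpha_0=1/2+\varepsilon$. Apply Proposition~\ref{prop:growth} with $U=B_m$, with $D$ the cluster of $0$ in the $1/2$-soup, with $D'=\emptyset$ and with $f=m^{-2}1_{B_{m/2}}$. Then $m^2W$ counts the vertices of $B_{m/2}$ within distance $1$ of $K^\circ$. Since $Gf\asymp1$ on $B_{m/2+1}$, \eqref{eq:cap} gives $H_K\gtrsim(m^2W)^{1-2/d}$. Hence, for $v\ge1$,
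\[
\Pb[v\le m^2W\le2v\mid D]\le\exp(-cp^2v^{1-2/d})+\frac Cp\Big(\frac v{m^d}\Big)^{2/d}.
\]
Choose $v_0$ large and $\delta_0$ small, depending on $\varepsilon$, so that the sum of these bounds over $v=2^jv_0\le\delta_0m^d$, $j\ge0$, is at most $1/2$. With probability at least $c(\varepsilon)$ we have $|D^\circ\cap B_{m/2}|\ge v_0$. So with probability at least $c(\varepsilon)/2$, the $\alpha_0$-soup in $B_{m+2}$ has a cluster with at least $\delta_0m^d/(2d+1)$ vertices.

Now let $k$ depend on $\varepsilon$, and call a cluster in $B_n$ large if it has at least that many vertices. There are at most $C(\varepsilon)$ large clusters, and each has capacity at least $c(\varepsilon)n^{d-2}$. Proposition~\ref{prop:crit} gives $\alpha_c(V,\kappa)\le1/2+2\varepsilon$ for all large $N$.
\end{proof}

\begin{rem}\label{rem:end}
1) The lower bound extends to $\Z^2$ with a fixed $\kappa>0$, if constants may depend on $\kappa$. The dimension enters Proposition~\ref{prop:infl} only through three bounds: $G\lesssim1$, $G(a,b)\lesssim|a-b|^{-2\beta}$, and the bound on the measure of loops of diameter at least $r$ that meet a tile of side $r$. By exponential decay, all three hold on $\Z^2$ with $\beta$ replaced by $1$. The bound $\Eb F\lesssim N^2\la1,G\eta\ra$ in Proposition~\ref{prop:flux} holds in any dimension. Hence $\alpha_c(\Z^2,\kappa)>1/2$.

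2) By \eqref{eq:chi}, the mean cluster size on $\Z^5$ without killing is at least $c(1/2-\alpha)^{-4/3}$ as $\alpha\uparrow1/2$. It therefore diverges faster than the mean-field rate. We expect this bound to be sharp but do not prove it.

3) For $d>6$ we expect the lower bound $cN^{-2}$ in Theorem~\ref{thm:main} to give the true order, and for $d=6$ we expect a logarithmic correction. Our proof of the sharp upper bound does not extend to these cases, because it needs critical clusters whose capacity is comparable to that of their box. For $d=3,4,5$, a natural next question is whether $\kappa^{-(d-2)/4}(\alpha_c(\Z^d,\kappa)-1/2)$ converges as $\kappa\downarrow0$, and whether its limit can be read off the scaling limit of \cite{CD26}.
\end{rem}

\end{document}
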